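\documentclass[11pt]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Que}[Thm]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\CD}{\mathcal D}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\map}{\mathrm{map}}

\begin{document}

\title[Non-kinetic smooth bundles]{Non-kinetic smooth bundles over\\ classifying spaces of compact Lie groups}
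\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A smooth manifold bundle over $BG$ is non-kinetic if no smooth action of $G$ induces it. We prove Reinhold's conjecture that twisting a non-trivial $SU(2)$-action on any closed manifold by an unstable Adams operation gives a non-kinetic bundle, and we extend it to all non-abelian compact connected groups. We then dispense with the action. Let $W$ be a connected sum of four manifolds of dimension at least three, none of them a simply connected rational homology sphere. For every compact Lie group $G$ of positive dimension, the circle included, there are uncountably many non-kinetic $W$-bundles over $BG$. The numbers four and three are optimal. We also construct non-kinetic bundles for every non-trivial finite group.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $G$ be a compact Lie group. Unless we say otherwise, the manifolds $W$, $M$, $N$ below are smooth, closed, connected and oriented, their dimension may have either parity, and diffeomorphisms preserve the orientation. The Borel construction $W_{hG}=EG\times_G W$ of a smooth action is a \emph{smooth $W$-bundle} over $BG$, that is, a bundle classified by a map $s\colon BG\to B\Diff(W)$. The following terminology and question are due to Reinhold \cite{Re}.

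\begin{Def}
A smooth $W$-bundle over $BG$ is \emph{kinetic} if it is isomorphic to the Borel construction of a smooth action. All other bundles are \emph{non-kinetic}.
\end{Def}

\begin{Que}\label{question}
Given $G$, which manifolds are fibers of non-kinetic bundles over $BG$?
\end{Que}

Reinhold found such bundles for $G=SU(2)$ by composing $s$ with an unstable Adams operation $\psi_k\colon BG\to BG$. His theorem requires that $W$ carries a non-trivial action, has even dimension $2n$ and negative Euler characteristic, and has no rational cohomology in even degrees other than $0$ and $2n$. He conjectured that only the first assumption is needed, and he asked whether there is any non-kinetic bundle over $BS^1$ \cite[Section 8]{Re}. The later examples that we know of concern finite groups. Krannich and Randal-Williams \cite{KRW} treat certain finite groups, with spheres as fibers. Kang, Park and Taniguchi \cite{KPT} treat the cyclic groups of even order, with certain $4$-manifolds as fibers, and Lin and Sha \cite{LS} give further examples for $\Z/2$, such as $K3\#K3$.

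Our first result, specialized to $G=SU(2)$, proves the conjecture.

\begin{ThmA}
Let a compact connected Lie group $G$ act smoothly on $W$ so that the commutator subgroup $[G,G]$ acts non-trivially, and let $s\colon BG\to B\Diff(W)$ be the induced map. For every $k>1$ prime to the order of the Weyl group, the bundle classified by $s\circ\psi_k$ is non-kinetic. It is not even fiber homotopy equivalent to the Borel construction of a continuous action on a closed topological manifold. As $k$ varies, infinitely many fiber homotopy types occur.
\end{ThmA}

The proof restricts the bundle to subgroups of prime order, whereas \cite{Re} relies on a constraint on tautological classes. That constraint also extends to all even-dimensional manifolds, see Proposition \ref{kappa}.

Theorem A needs an action to start from, and it says nothing about the circle. Our second result has neither limitation. It concerns connected sums of the following manifolds.

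\begin{Def}
A manifold is \emph{substantial} if it is not a simply connected rational homology sphere.
\end{Def}

In dimensions $3$ and $4$ this excludes only homotopy spheres.

\begin{ThmB}
Let $W$ be a connected sum of four substantial manifolds of dimension $d\geq3$, and let $G$ be any compact Lie group of positive dimension. Then there are uncountably many pairwise non-isomorphic non-kinetic smooth $W$-bundles over $BG$. They can be chosen to be trivial over every finite subcomplex.
\end{ThmB}

\begin{Rem}
In particular, non-kinetic bundles over $BS^1$ exist in every fiber dimension $d\geq 3$. The theorem also applies to manifolds such as $\#^4K3$, which has no non-trivial smooth circle action \cite{AH}. For every non-trivial connected $G$, neither of the numbers four and three can be lowered. Indeed, we show in Proposition \ref{sharp} that all $\#^3\RP^3$-bundles over $BG$ are kinetic, and bundles of surfaces of genus at least $2$ over $BG$ are trivial by \cite{EE}.
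\end{Rem}

The bundles in Theorem B come from phantom maps, in the spirit of Gray's essential maps $\CP^\infty\to S^3$ \cite{Gr}. For finite groups we use $p$-adic limits of actions instead.

\begin{ThmC}
Let $G$ be a finite group with a non-trivial complex representation of dimension $n$. Then there are uncountably many pairwise non-isomorphic non-kinetic smooth $S^2\times\CP^n$-bundles over $BG$.
\end{ThmC}

Thus the single fiber $S^2\times S^2$ works for all non-trivial cyclic groups, of odd or even order. Theorems B and C together determine the groups for which the answer to Question \ref{question} is non-empty.

\begin{Cor}
There is a non-kinetic smooth manifold bundle over the classifying space of a compact Lie group if and only if the group is non-trivial.
\end{Cor}

We do not determine all possible fibers. Section \ref{open} describes what is left.

\section{Recollections on maps out of classifying spaces}

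Fix a CW model of $BG$ with finite skeleta $B_r$. We need only the following property of unstable Adams operations, see \cite{Su,Wi,JMO}.

\begin{Thm}[Sullivan, Wilkerson]\label{adams}
Let $G$ be connected with maximal torus $T$, and let $k\geq1$ be prime to the order of the Weyl group. There is a map $\psi_k\colon BG\to BG$ whose restriction to $BT$ is homotopic to the map induced by $T\to G$, $z\mapsto z^k$.
\end{Thm}

The next result is a consequence of Miller's theorem \cite{Mi}, see \cite{FM,Za}.

\begin{Thm}[Friedlander--Mislin, Zabrodsky]\label{miller}
Let $Z$ be a simply connected finite complex with profinite completion $\widehat Z$. The space of based maps $\CP^\infty\to\widehat Z$ is weakly contractible.
\end{Thm}

\begin{Cor}\label{null}
Let $Y$ and $Z$ be finite complexes, with $Z$ simply connected. Every map $f\colon\CP^\infty\to\map(Y,Z)$ is null-homotopic on each $\CP^l$.
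\end{Cor}

\begin{proof}
Evaluation $\map(\CP^\infty,\widehat Z)\to\widehat Z$ is a weak equivalence. Hence the maps $\CP^l\times Y\to Z$ given by $(v,y)\mapsto f(v)(y)$ and $(v,y)\mapsto f(*)(y)$ become homotopic in $\widehat Z$. Maps from a finite complex to $Z$ that become homotopic in $\widehat Z$ are homotopic \cite[Theorem 3.2]{Su}.
\end{proof}

A map out of $BG$ is \emph{phantom} if it is null-homotopic on every $B_r$. For a based space $X$, the based homotopy classes of phantom maps $BG\to X$ are in bijection with $\lim^1[B_r,\Omega X]$ \cite[IX.3]{BoK}. A tower of groups $\Gamma_r$ is \emph{Mittag-Leffler} if for each $m$ the images of the maps $\Gamma_r\to\Gamma_m$ stabilize. In that case the stable image is the image of $\lim\Gamma_r$. A tower of countable groups that is not Mittag-Leffler has uncountable $\lim^1$ \cite[Theorem 2]{MM}. Since free homotopy classes are $\pi_1(X)$-orbits of based ones, these results combine as follows.

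\begin{Thm}[Bousfield--Kan, McGibbon--M{\o}ller]\label{limone}
Let $X$ be a connected space with countable homotopy groups. If the tower of groups of based homotopy classes $[B_r,\Omega X]$ is not Mittag-Leffler, then there are uncountably many free homotopy classes of phantom maps $BG\to X$.
\end{Thm}

This applies to $X=B\Diff(W)$, as $\Diff(W)$ has the homotopy type of a countable complex.

\begin{Lem}[Palais]\label{countable}
Up to isomorphism, there are only countably many kinetic smooth $W$-bundles over $BG$.
\end{Lem}

\begin{proof}
The space of smooth actions of $G$ on $W$ is second countable, and its conjugacy classes are open by \cite{Pa}.
\end{proof}

\section{Actions of cyclic groups}

Dwyer and Wilkerson \cite{DW} showed that equivariant cohomology, with its Steenrod operations, determines the cohomology of the fixed point set. The next lemma is an instance of their idea, and we prove it directly.

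\begin{Lem}\label{rigid}
Let a group $C$ of prime order $p$ act continuously on a closed connected orientable topological manifold $W$. If $W_{hC}\to BC$ is fiber homotopically trivial, then the action is trivial.
\end{Lem}

\begin{proof}
We use \v{C}ech cohomology with coefficients in $\F_p$. Let $d=\dim W$, let $F$ be the fixed point set, and let $h\colon W_{hC}\to W$ restrict to a homotopy equivalence on the fibers. By the Leray--Hirsch theorem, $H^*(W_{hC})$ is a free $H^*(BC)$-module. The localization theorem \cite[Section 4]{Qu} says that the restriction map
\[
H^*(W_{hC})\to H^*(BC)\otimes H^*(F)
\]
becomes an isomorphism after inverting a generator of $H^2(BC)$. By freeness, this map is therefore injective.

Let $\omega$ generate $H^d(W)$. The class $h^*\omega$ is non-zero and is annihilated by all Steenrod operations of positive degree, so the same holds for its restriction. Write the latter as $\sum_{j=0}^J e_j\otimes f_j$, where $e_j$ generates $H^j(BC)$, $f_j\in H^{d-j}(F)$ and $f_J\neq0$.

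Suppose that $J>0$. For $p=2$ put $\theta=\mathrm{Sq}^J$. For odd $p$ put $\theta=P^{J/2}$ if $J$ is even, and let $\theta$ be the Bockstein if $J$ is odd. In all cases $\theta(e_J)\neq0$. When $\theta(\sum e_j\otimes f_j)$ is expanded by the Cartan formula, the only term whose first factor has degree $J+\deg\theta$ is $\theta(e_J)\otimes f_J$. This term is non-zero, a contradiction.

Hence $J=0$ and $H^d(F)\neq0$. By duality $H^d(F)\cong H_0(W,W\setminus F)$, so $F=W$.
\end{proof}

\section{Proof of Theorem A}

\begin{proof}
The group $[G,G]$ is generated by the images of the homomorphisms $SU(2)\to G$ associated with the roots. These send the diagonal circle into the maximal torus. Fix one of them through which $SU(2)$ acts non-trivially on $W$. The Weyl group contains a reflection, so $k$ is odd.

For an odd prime $p$, let $C_p\subset SU(2)$ be the diagonal subgroup of order $p$. For a fibration $E$ over $BG$, put
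\[
\Pi(E)=\{\,p \text{ an odd prime}\mid \text{the pullback of $E$ to $BC_p$ is fiber homotopically trivial}\,\}.
\]
This set depends only on the fiber homotopy type of $E$.

Suppose first that $E=W'_{hG}$ for a continuous action on a closed topological manifold $W'\simeq W$. Such a manifold is connected and orientable. The only closed normal subgroup of $SU(2)$ containing $C_p$ is $SU(2)$ itself. By Lemma \ref{rigid}, we thus have $p\in\Pi(E)$ if and only if $SU(2)$ acts trivially on $W'$. So $\Pi(E)$ is either empty or the set of all odd primes.

Now let $E_k$ be classified by $s\circ\psi_k$. By Theorem \ref{adams}, its pullback to $BC_p$ is the Borel construction of the action in which $z\in C_p$ acts on $W$ as $z^k$ did originally. This action is trivial exactly when $p$ divides $k$. By Lemma \ref{rigid}, $\Pi(E_k)$ is the set of prime divisors of $k$. This set is finite and non-empty, so $E_k$ is not equivalent to any $W'_{hG}$. Letting $k$ run through the large primes gives pairwise inequivalent fibrations.
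\end{proof}

\begin{Rem}
The hypothesis on $[G,G]$ is necessary. If the action factors through the torus $A=G/[G,G]$, then $s\circ\psi_k$ is induced by composing with the $k$th power map of $A$, because maps $BG\to BA$ are determined by their effect on $H^2$.

Orientability is not necessary. For odd $p$, the group $H^1(W_{hC_p};\F_2)$ injects into $H^1(W;\F_2)$. A fiber homotopy trivialization therefore lifts to the orientation cover, and Lemma \ref{rigid} holds for non-orientable manifolds at odd primes. Disconnected fibers can be treated one component at a time.
\end{Rem}

\section{A relation among tautological classes}

In this section, which is not used later, we remove the homological assumptions from the constraint in \cite[Theorem A]{Re}. The argument is Reinhold's, applied to each fixed component. Let $\dim W=2n$. For a polynomial $c$ in the Euler class $e$ and the Pontryagin classes $p_0=1,p_1,\dots,p_n$ of the vertical tangent bundle, $\kappa_c$ denotes the fiber integral of $c$. Let $u\in H^4(BSU(2);\Z)$ restrict to the square of a generator of $H^2(BS^1;\Z)$.

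\begin{Pro}\label{kappa}
Let $s$ be induced by a non-trivial smooth action of $SU(2)$ on $W$, and write $s^*\kappa_{ep_ip_j}=b_{ij}u^{i+j}$ for $0\leq i,j\leq n$. Then the $b_{ij}$ are integers, $b_{00}=\chi(W)$, and
\[
\sum_{i,j}(-1)^{i+j}\,4^{n-j}\,b_{ij}=0.
\]
In particular, every common divisor of the $b_{ij}$ with $(i,j)\neq(0,0)$ divides $4^n\chi(W)$.
\end{Pro}

\begin{proof}
For a component $F$ of $W^{S^1}$ with tangential weights $a_1,\dots,a_n$, write
\[
q_F(t)=\prod_l(t-a_l^2)=\sum_i(-1)^i\sigma_i(F)\,t^{n-i}.
\]
The localization formula of \cite[Section 3]{Re} gives $b_{ij}=\sum_F\chi(F)\sigma_i(F)\sigma_j(F)$. The sum in the statement is therefore $\sum_F\chi(F)q_F(1)q_F(4)$, and it suffices to find a weight $\pm1$ or $\pm2$ at a point $x\in F$. If $SU(2)$ fixes $x$, then $T_xW$ is a non-trivial representation of $SU(2)$, and every such representation has one of these weights. Otherwise the tangent space of the orbit is $\mathfrak{su}(2)/\mathfrak u(1)$, which has weight $\pm2$.
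\end{proof}

Under the assumptions of \cite[Theorem A]{Re}, the fixed point set is connected and $\chi(W)\neq0$. Then $b_{ij}=\chi(W)\sigma_i\sigma_j$, and we recover the conclusion that $\gcd(\sigma_1,\dots,\sigma_n)$ is a power of $2$.

\section{Uncountably many smooth bundles over $BG$}

Let $\CD(W)$ be the universal cover of the identity component of $\Diff(W)$. This group acts on the universal cover $\widetilde W$, and $\pi_m\CD(W)=\pi_m\Diff(W)$ for $m\geq2$.

\begin{Def}
A class $\gamma\in\pi_m\CD(W)$ is \emph{detectable} if there are finite complexes $Y$ and $Z$, with $Z$ simply connected, and a map $\Phi\colon\CD(W)\to\map(Y,Z)$ such that $\Phi_*\gamma$ has infinite order.
\end{Def}

\begin{Pro}\label{criterion}
Let $m=2l>0$. If $H^m(BG;\Q)\neq0$ and $\pi_m\CD(W)$ contains a detectable class, then there are uncountably many isomorphism classes of non-kinetic smooth $W$-bundles over $BG$ that are trivial over every finite subcomplex.
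\end{Pro}

\begin{proof}
By Theorem \ref{limone} and Lemma \ref{countable}, it suffices to show that the tower $\Gamma_r=[B_r,\Diff(W)]$ is not Mittag-Leffler. Suppose that it is. Then there is an $r\geq m$ such that, for every based map $B_r\to\Diff(W)$, the restriction to $B_m$ extends over $BG$.

Choose $0\neq c\in H^m(BG;\Q)$. It is non-zero on a maximal torus, hence on some circle in $G$. Let $\iota\colon\CP^\infty\to BG$ be a cellular map induced by this circle. As $S^{m+1}$ is rationally an Eilenberg--Mac\,Lane space and $B_r$ is finite, there is a based map $g\colon B_r\to\Omega S^{m+1}$ that pulls the generator of $H^m$ back to a non-zero multiple of $c$.

Let $\gamma\colon S^m\to\Diff(W)$ represent a class detected by $\Phi$. It extends to a map $\bar\gamma\colon\Omega S^{m+1}\to\Diff(W)$, since the target is a group. By the choice of $r$, there is a map $f\colon BG\to\Diff(W)$ that agrees with $\bar\gamma g$ on $B_m$. Up to homotopy, $g\iota|_{\CP^l}$ is a map to $S^m\subset\Omega S^{m+1}$ of some degree $k\neq0$. Therefore $f\iota|_{\CP^l}$ is homotopic to the collapse map $\CP^l\to S^m$ followed by $k\gamma$.

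Lift $f\iota$ to $\CD(W)$, compose with $\Phi$, and apply Corollary \ref{null}. It follows that
\[
\CP^l\longrightarrow S^m\xrightarrow{\,k\Phi_*\gamma\,}\map(Y,Z)
\]
is null-homotopic. Hence $k\Phi_*\gamma$ factors through the next map $S^m\to\Sigma\CP^{l-1}$ in the cofiber sequence. The space $\Sigma\CP^{l-1}$ is rationally a wedge of odd-dimensional spheres, so its even homotopy groups are finite. Thus $\Phi_*\gamma$ has finite order, a contradiction.
\end{proof}

\section{Proof of Theorem B}

We produce detectable classes by sliding one summand around the rest of the manifold. Such slides are familiar from the study of reducible $3$-manifolds \cite{CR,HL}.

We use two standard facts from rational homotopy theory \cite{FHT}. First, for a simply connected space $Z$, the group $\pi_{*+1}(Z)\otimes\Q$ embeds in the algebra $H_*(\Omega Z;\Q)$, and Whitehead products become graded commutators up to sign. Second, let $Z=K_1\vee\dots\vee K_r$ with all $K_i$ simply connected, and put $A_i=\widetilde H_*(\Omega K_i;\Q)$. Then $H_*(\Omega Z;\Q)$ is the free product of the algebras $H_*(\Omega K_i;\Q)$, so that
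\begin{equation}\label{free}
\widetilde H_*(\Omega Z;\Q)=\bigoplus A_{i_1}\otimes\dots\otimes A_{i_t},
\end{equation}
where the sum is over the non-empty sequences in which adjacent indices differ.

\begin{Lem}\label{centralizer}
Let $Z=K_1\vee K_2$, let $0\neq y\in\pi_j(K_2)\otimes\Q$, and let $u\in\pi_{m+1}(Z)\otimes\Q$. If $[u,y]$ lies in $\pi_*(K_2)\otimes\Q$, then the projection $Z\to K_1$ sends $u$ to zero.
\end{Lem}

\begin{proof}
Let $u_1\in A_1$ and $u_{12}\in A_1\otimes A_2$ be the components of $u$ in \eqref{free}. The projection sends $u$ to $u_1$. The component of $uy\pm yu$ in $A_1\otimes A_2$ is $u_1\otimes y+u_{12}y$, and it vanishes by assumption. The second tensor factors in $u_{12}y$ have larger degree than $y$. Hence $u_1\otimes y=0$, and so $u_1=0$.
\end{proof}

We also use two geometric observations. In dimension $d\geq3$, the pinch map from a connected sum to the wedge of its summands is, up to homotopy, given by attaching $d$-cells. It is thus bijective on $\pi_1$ and surjective on $\pi_i$ for $i<d$. Moreover, the universal cover of the wedge consists of copies of the universal covers of the summands, joined at points in the pattern of a tree. It retracts onto each copy by collapsing the branches attached to that copy.

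\begin{Pro}\label{slide}
Let $W=M\#N$ have dimension $d\geq3$, with $N$ substantial, and let $m>0$ be even. Suppose that there are classes $w\in\pi_{m+1}(M)$ and $x\in\pi_i(M)$ with $2\leq i<d$, and a map $\rho\colon\widetilde M\to K$ to a simply connected finite complex, such that $\rho_*[w,x]$ has infinite order. Then $\pi_m\CD(W)$ contains a detectable class.
\end{Pro}

\begin{proof}
We first construct the class. Form the connected sum inside a disc $D\subset M$ centered at the base point, and consider the fibration
\[
\Diff(M\ \mathrm{rel}\ D)\to\Diff(M)\to\Emb^+(D,M).
\]
Its base is equivalent to the oriented frame bundle of $M$. The group $\pi_mSO(d)$ is finite, so after replacing $w$ by a non-zero multiple we can lift it to $\pi_{m+1}\Emb^+(D,M)$. The boundary of the lift is a family $(\phi_v)_{v\in S^m}$ in $\Diff(M\ \mathrm{rel}\ D)$. Extending by the identity gives a class $\gamma\in\pi_m\Diff(W)=\pi_m\CD(W)$.

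By a theorem of G.\,W. Whitehead \cite{Wh}, the boundary map of an evaluation fibration $\map_*(S^i,A)\to\map(S^i,A)\to A$, based at a map $a$, is $u\mapsto\pm[u,a]$. The assignment $\phi\mapsto\phi\circ x$ maps the fibration above to the evaluation fibration of $M$. Hence
\begin{equation}\label{bracket}
(\phi_v\circ x)_{v\in S^m}\quad\text{represents}\quad\pm[w,x]\in\pi_{m+i}(M)\cong\pi_m(\map_*(S^i,M),x).
\end{equation}

Next we construct $\Phi$. The pinch map $q\colon W\to X=M\vee N$ intertwines our family on $W$ with the family $\phi_v\vee\id$. Lift the latter to a family $\widetilde\phi_v$ on $\widetilde X$, starting from the identity. It fixes all preimages of the wedge point, so it preserves every copy of $\widetilde M$ and $\widetilde N$. Splitting at the base point gives $\widetilde X=X_1\vee X_2$ with $\widetilde M\subset X_1$ and $\widetilde N\subset X_2$, and both halves are preserved.

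Let $\rho_1\colon X_1\to K_1=K$ be the retraction onto $\widetilde M$ followed by $\rho$. There are also a map $\rho_2\colon X_2\to K_2$ to a simply connected finite complex and a class $y\in\pi_j(X_2)$, with $2\leq j<d$, whose image under $\rho_2$ has infinite order. Indeed, if $N$ is simply connected, then $X_2=N$ is not a rational homology sphere. In this case take $\rho_2=\id$ and use the rational Hurewicz theorem. If $N$ is not simply connected, then $X_2$ contains another copy of $\widetilde M$. In this case retract onto that copy, apply $\rho$, and let $y$ be the corresponding copy of $x$.

Put $Y=S^i\vee S^j$, $Z=K_1\vee K_2$ and $R=\rho_1\vee\rho_2$. Since $i,j<d$, there is a based map $f\colon Y\to\widetilde W$ with $\widetilde qf\simeq x\vee y$. Define
\[
\Phi\colon\CD(W)\to\map(Y,Z),\qquad \phi\mapsto R\circ\widetilde q\circ\phi\circ f.
\]
Then $\Phi_*\gamma$ is represented by the family of based maps $R\circ\widetilde\phi_v\circ(x\vee y)$. It is thus the image of an element
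\[
(\alpha_1,\alpha_2)\in\pi_{m+i}(Z)\oplus\pi_{m+j}(Z)\cong\pi_m\map_*(Y,Z).
\]
Here $\alpha_1=\pm\rho_*[w,x]\in\pi_*(K_1)$ by \eqref{bracket}, and $\alpha_2\in\pi_*(K_2)$ because $X_2$ is preserved.

Suppose that $\Phi_*\gamma$ has finite order. The exact sequence of the evaluation fibration $\map(Y,Z)\to Z$ then provides $u\in\pi_{m+1}(Z)\otimes\Q$ such that, rationally,
\[
[u,R_*x]=\pm\alpha_1\qquad\text{and}\qquad[u,R_*y]=\pm\alpha_2.
\]
By the second equation and Lemma \ref{centralizer}, $u$ projects to zero in $K_1$. Projecting the first equation to $K_1$ shows that $\rho_*[w,x]$ is rationally zero, contrary to the assumption.
\end{proof}

\begin{Lem}\label{three}
Let $M=M_1\#M_2\#M_3$ be a sum of substantial manifolds of dimension $d\geq3$. Then there are $w$, $x$ and $\rho$ as in Proposition \ref{slide}, with $m$ divisible by $4$.
\end{Lem}

\begin{proof}
For homotopy classes $a$ and $b$ of degrees $|a|+1$ and $|b|+1$, consider the iterated Whitehead product
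\[
w(a,b)=[a,[a,[a,[[[[a,b],b],b],b]]]].
\]
It has degree $m+1$ with $m=4|a|+4|b|$. If $[a,w(a,b)]$ is expanded formally into associative monomials, then $a^5b^4$ has coefficient $\pm1$. We distinguish two cases.

Suppose that no $M_i$ is simply connected. Write $M$ as the union of the three punctured summands and a sphere $P$ with three holes. A lift of $P$ to $\widetilde M$ has boundary spheres $S_1,S_2,S_3$, which cut off disjoint regions $U_1,U_2,U_3$. These regions are non-compact, because the tree dual to the lifted decomposition has no leaves. Choose disjoint properly embedded lines $\ell_1$ and $\ell_2$, where $\ell_i$ comes from infinity in $U_i$, crosses the lift of $P$ once, and goes to infinity in $U_3$. The Pontryagin--Thom construction gives $\rho\colon\widetilde M\to S^{d-1}\vee S^{d-1}$. It takes the classes $a$ of $S_1$ and $b$ of $S_2$ to the two standard generators, up to sign. The loop space homology of this wedge is the free associative algebra on these generators, so $\rho_*[a,w(a,b)]$ is rationally non-zero. Take $w=w(a,b)$ and $x=a$.

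Suppose instead that some summand is simply connected. Split the universal cover of $M_1\vee M_2\vee M_3$ at the base point as $X_1\vee X_2\vee X_3$, with $\widetilde M_i\subset X_i$. Each $X_i$ contains a copy $K_i$ of a simply connected summand. This is $M_i$ itself if $\pi_1M_i=1$, and otherwise we find one attached at another preimage of the wedge point in $\widetilde M_i$. Pinching and retracting gives $\rho\colon\widetilde M\to K_1\vee K_2\vee K_3$. As $K_i$ is not a rational homology sphere, there is a class $y_i\in\pi_{n_i}(M)$ with $2\leq n_i<d$ that maps to an element of infinite order of $\pi_{n_i}(K_i)$.

Put $a=[y_1,y_2]$, $b=[y_1,y_3]$ and $w=w(a,b)$, and expand $\rho_*[a,w]$ into words of length $18$ in the images of the $y_i$. A word with two equal adjacent letters lies in a summand of \eqref{free} with fewer than $18$ factors. The other words are non-zero and lie in distinct summands with $18$ factors. The word $(y_1y_2)^5(y_1y_3)^4$ arises only from $a^5b^4$, so its coefficient is $\pm1$. Thus $\rho_*[a,w]$ is rationally non-zero. By the Jacobi identity, so is $\rho_*[w,x]$ for $x=y_1$ or $x=y_2$.
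\end{proof}

\begin{proof}[Proof of Theorem B]
Write $W=M\#N$, where $N$ is the fourth summand. By Lemma \ref{three} and Proposition \ref{slide}, $\pi_m\CD(W)$ contains a detectable class for some positive multiple $m$ of $4$. The class $\mathrm{ch}_2\in H^4(BG;\Q)$ of a faithful unitary representation is non-zero on any circle in $G$, so all its powers are non-zero. Hence $H^m(BG;\Q)\neq0$, and Proposition \ref{criterion} applies.
\end{proof}

\begin{Rem}
Fewer summands often suffice. The argument in the first case of Lemma \ref{three} works whenever a wedge $S^i\vee S^j$ with $2\leq i,j<d$ is a homotopy retract of $\widetilde M$. For example, the conclusion of Theorem B holds for $\#^g(S^n\times S^n)$ for all $n\geq2$ and $g\geq3$.
\end{Rem}

\section{Three summands do not suffice}

\begin{Pro}\label{sharp}
If $G$ is connected and $W=\#^3\RP^3$, then every smooth $W$-bundle over $BG$ is kinetic.
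\end{Pro}

We deduce this from two results on $3$-manifolds, which are used nowhere else in this paper. First, the diffeomorphism groups of $S^3$ and $\RP^3$ are equivalent to their isometry groups \cite{Ha,BaK}. Second, call a union of disjoint embedded $2$-spheres a \emph{separating system} if no sphere bounds a ball, no two are parallel, and cutting along them and capping off yields irreducible manifolds. Separating systems form a topological poset under inclusion. Boyd, Bregman and Steinebrunner \cite[Section 3]{BBS} prove that, for a non-trivial connected sum, its realization is weakly contractible.

\begin{proof}
Let $S^1$ rotate $S^3=\R^3\cup\{\infty\}$ about a line through $0$. Regard $W$ as the real blow-up of $S^3$ at three fixed points $z_1=0$, $z_2$ and $z_3=\infty$. This gives an action of $S^1$ on $W$. We claim that $BS^1\to B\Diff(W)$ is a universal covering up to homotopy. The proposition follows, because $BG$ is simply connected and every map $BG\to BS^1$ is homotopic to one induced by a homomorphism.

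By uniqueness of the prime decomposition, a sphere in $W$ that bounds no ball bounds a punctured $\RP^3$ on exactly one side. Since $\RP^3$ is irreducible, disjoint non-parallel such spheres bound disjoint punctured copies of $\RP^3$. Hence a separating system has two or three spheres. The remaining piece is then a twice punctured $\RP^3$ or a thrice punctured $S^3$, respectively. It follows that $\Diff(W)$ acts transitively on the systems of either size, and on the pairs in which one system is properly contained in the other.

For $k=2,3$, let $H_k$ be the stabilizer of the system formed by small $S^1$-invariant spheres around $z_1,\dots,z_k$, and put $H=H_2\cap H_3$. Taking homotopy orbits of the contractible poset shows that $B\Diff(W)$ is the homotopy pushout of
\[
BH_2\longleftarrow BH\longrightarrow BH_3.
\]

The orientation-preserving isometries of $\RP^3$ act simply transitively on its oriented orthonormal frames. So the diffeomorphism group of a punctured $\RP^3$ relative to its boundary is contractible, as is that of a ball. Therefore $H_3$ is equivalent to the stabilizer of $\{z_1,z_2,z_3\}$ in $\Diff(S^3)$. Likewise, $H_2$ is equivalent to the stabilizer of $\{z_1,z_2\}$ in $\Diff(\RP^3)$, where $\RP^3$ is the blow-up at $z_3$. The pointwise stabilizers of these sets are equivalent to the homotopy fibers of the orbit maps of $z_2$,
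\[
SO(3)\to\R^3\setminus\{z_1\}\simeq S^2\qquad\text{and}\qquad SO(3)\to\RP^3\setminus\{z_1\}\simeq\RP^2,
\]
which are $SO(2)$ and $O(2)$. Thus our circle maps by an equivalence to the identity components of $H_2$, $H_3$ and $H$.

The group $H$ has two components, distinguished by whether the first two spheres are interchanged. So $\pi_0H$ injects into $\pi_0H_2$ and $\pi_0H_3$. The universal cover of the pushout is therefore a tree of copies of $BS^1$, glued along equivalences. This proves the claim.
\end{proof}

\section{Non-kinetic bundles for finite groups}

Spaces of maps out of classifying spaces of finite $p$-groups are known to involve $p$-completions \cite{DZ}. We use an elementary form of this phenomenon to let an integer parameter of an action take $p$-adic values.

\begin{proof}[Proof of Theorem C]
Let $V$ denote both the representation and the associated vector bundle over $BG$. Choose $g\in G$ of prime power order $p^e$ that acts non-trivially on $V$, so that the character satisfies $\chi_V(g)\neq n$. For $j\in\Z$, consider the vector bundle
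\[
\xi_j=\bigl(V\otimes\mathcal O(j)\bigr)\oplus\mathcal O(-nj)
\]
of rank $n+1$ over $BG\times\CP^1$. It is trivial on each slice $\{b\}\times\CP^1$. Since $BG$ is rationally acyclic, its rational Chern classes vanish.

A finite complex carries only finitely many bundles of rank $n+1$ with vanishing rational Chern classes, because the homotopy fiber of $BU(n+1)\to\prod_{i=1}^{n+1}K(\Z,2i)$ has finite homotopy groups. Given $t\in\Z_p$, choose integers $j_r$ converging to $t$. After passing to a diagonal subsequence, $\xi_{j_{r'}}$ and $\xi_{j_r}$ are isomorphic over $B_r\times\CP^1$ whenever $r'\geq r$. By homotopy extension, there is a vector bundle $\eta_t$ over $BG\times\CP^1$ that is isomorphic to $\xi_{j_r}$ over $B_r\times\CP^1$ for all $r$.

The trivial component of $\map(\CP^1,BU(n+1))$ is a classifying space for the gauge group $C^\infty(\CP^1,U(n+1))$, which acts by diffeomorphisms on $\CP^1\times\CP^n$. Hence the space $E_t$ of hyperplanes in the fibers of $\eta_t$ is a smooth $S^2\times\CP^n$-bundle over $BG$.

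To tell these bundles apart, let $\pi\colon E\to BG$ be any smooth $S^2\times\CP^n$-bundle. A spin$^c$ structure on its vertical tangent bundle gives Gysin maps in $K$-theory over the skeleta, and hence a class
\[
\pi_!(1)\in\lim K(B_r)\cong R(G)^\wedge_I.
\]
Here $I$ is the augmentation ideal, and the isomorphism of topological rings is Atiyah's \cite{At}. Let $\zeta$ be a primitive $p^e$th root of unity. Evaluation of characters at $g$ sends $I$ into the maximal ideal $(1-\zeta)$ of $\Z_p[\zeta]$, so it extends continuously to $R(G)^\wedge_I\to\Z_p[\zeta]$. Let $\Lambda(E)\subset\Z_p[\zeta]$ be the set of values at $g$ of the classes $\pi_!(1)$, for all spin$^c$ structures. This set is an isomorphism invariant of $E$. It is countable, since $H^2(E;\Z)$ is finitely generated.

The vertical tangent bundle of $E_t$ is complex. Twist the resulting spin$^c$ structure by the tautological quotient line bundle. The Gysin map to $B_r\times\CP^1$ then sends $1$ to the restriction of $\eta_t$, and the Gysin map along $\CP^1$ sends $\mathcal O(j)$ to $j+1$. Thus $\pi_!(1)$ restricts to $(j_r+1)V+1-nj_r$ on $B_r$. Passing to the limit gives
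\[
\chi_V(g)+1+t\,(\chi_V(g)-n)\in\Lambda(E_t).
\]
This element determines $t$, so each isomorphism class contains $E_t$ for only countably many $t$. As $\Z_p$ is uncountable, uncountably many classes occur. By Lemma \ref{countable}, all but countably many of them are non-kinetic.
\end{proof}

\section{Some open questions}\label{open}

Proposition \ref{sharp} shows that some assumption on the fiber is needed in dimension $3$. We have not been able to decide whether any assumption is needed in higher dimensions.

\begin{Que}
Let $G$ be a non-trivial compact connected Lie group. Is every manifold of dimension at least $4$ the fiber of a non-kinetic bundle over $BG$?
\end{Que}

Our results do not cover spheres for $G=S^1$, or aspherical manifolds for $G=SU(2)$. The maps $\Phi$ that we use see a diffeomorphism only as a homotopy equivalence. Proposition \ref{criterion} also allows maps built from the action on configuration spaces, and it reduces a positive answer to the following question.

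\begin{Que}
If $\dim W\geq4$, does $\pi_m\CD(W)$ always contain a detectable class for some positive multiple $m$ of $4$?
\end{Que}

\end{document}
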